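# ERROR BOUNDS AND INTERFACE FLUCTUATIONS IN A MICROSCOPIC MODEL FOR MELTING AND FREEZING

Claude

*Autonomous unpublished manuscript*

We prove that the melting and freezing particle system of Landim and Valle converges to the two-phase Stefan problem in every dimension, from arbitrary initial states, and with an explicit error bound. The bound is optimal in dimension one, and in dimension two for gradient rates. For a single interface on the line we prove a functional central limit theorem, with no regularity assumption on the initial temperature.

**1. Introduction.** Stefan's problem describes a material which is liquid at positive temperatures, is solid at negative temperatures, and absorbs a latent heat when it melts. If the latent heat is $1$ and the two phases have diffusivities $a_+>0$ and $a_-\ge0$, the enthalpy $u$ solves

$$\partial_tu=\Delta A(u),\qquad A(r)=a_+(r-1)^+-a_-(-r)^+. \tag{1.1}$$

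The material is liquid where $u\ge1$, solid where $u\le0$, and a mixture of the two elsewhere.

Landim and Valle [10], extending work of Chayes and Swindle [5], derived (1.1) from the following model. Each site is liquid or solid. Hot particles perform an exclusion process on the liquid sites, and cold particles do so on the solid sites. A particle which jumps to the other phase disappears. In doing so it annihilates the particle it finds there or, if there is none, changes the phase of the site.

Their theorem is a law of large numbers on $\mathbb Z$. It assumes a single interface, a temperature which does not vanish identically near infinity, and no cold particles if $a_-=0$. We remove these restrictions and estimate the error (Theorem 2.1 and Corollary 2.3). For a single interface we also identify the next term in the expansion of its position (Theorem 2.4).

One-phase Stefan problems were derived from particle systems by Funaki [7], Gravner and Quastel [8], and Blondel, Erignoux and Simon [1]. Two-phase problems without latent heat were derived by Sasada [13] and by De Masi, Funaki, Presutti and Vares [6]. The closest fluctuation result is that of Blore, Flynn and Hambly [2]. They treat the supercooled one-phase problem, with independent Brownian particles started from a Poisson process, under a weak feedback condition. A Volterra equation whose kernel is built from the location of a Brownian maximum, as in (2.6) below, already appears there. Our particles interact, there are two phases, and no smallness is assumed.

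The main technical obstacle is that the model has no useful reference measure and is in general neither attractive nor gradient. We condition on everything that happens at the interfaces. For independent particles such a conditioning preserves the Poisson property, a fact used in [2, 14]. Here it preserves the strong Rayleigh property of Borcea, Brändén and Liggett [3]. Since $A$ is affine on each phase, the conditional mean of the enthalpy solves a lattice version of (1.1) with a small noise. The $H^{-1}$ method [4, 8] then applies without a replacement lemma.

**2. Main results.** A configuration assigns to each $x\in\mathbb Z^d$ a phase $\sigma(x)=\pm1$ and an occupation variable $\eta(x)\in\{0,1\}$. Let $\eta^\pm=\eta\mathbf 1\{\sigma=\pm1\}$. The configuration is encoded by the enthalpy

$$h=\eta^+-\eta^-+\mathbf 1\{\sigma=1\}\in\{-1,0,1,2\}.$$

The generator is $\mathcal G=\mathcal G_0+\mathcal G_1$. Under $\mathcal G_0$, neighboring sites with common phase $\pm1$ exchange their occupation variables at rate $a_\pm$. Under $\mathcal G_1$, the enthalpies of two neighboring sites make the transitions

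$$(2,0)\to(1,1),\qquad(1,-1)\to(0,0),\qquad(2,-1)\to(1,0)$$

at strictly positive rates $c_+,c_-,c_0$, respectively. We call these transitions *reactions*. The model of [10] has $d=1$ and $c_+=c_-=c_0=1$. The rates are *gradient* if $c_\pm=a_\pm$ and $c_0=a_++a_-$.

We run the process with generator $N^2\mathcal G$ up to a fixed time $T$. Unless stated otherwise, the positive constants $c,C$ depend only on $T$, $d$ and the rates.

*The Cauchy–Stefan problem.* Let $u_0:\mathbb R^d\to[-1,2]$ be measurable. Denote by $u$ the bounded, weakly continuous, distributional solution of (1.1), and put $\rho^+=(u-1)^+$, $\rho^-=(-u)^+$. We use the following classical facts.

- The solution exists, is unique, and takes values in $[-1,2]$.
- The map $t\mapsto A(u_t)$ is continuous from $(0,\infty)$ to $L^2_{\rm loc}$.
- For each sign with $a_\pm>0$,

$$(\partial_t-a_\pm\Delta)(\rho^\pm\mathbf 1\{t>0\})\le\delta_{t=0}\otimes\rho_0^\pm. \tag{2.1}$$

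They follow from uniformly parabolic approximation, using the energy estimates for $\nabla A(u)$ and $\sqrt t\,\partial_tA(u)$, Kato's inequality and the $H^{-1}$ estimate; see [11, 15].

*The norm.* Attach to $x$ the cell $\prod_i((x_i-1)/N,x_i/N]$, and let $[f](x)$ be the average of $f$ over it. Continuous functions on $\mathbb R^d$ are evaluated at $x/N$. Let $\langle f,g\rangle=N^{-d}\sum_xf(x)g(x)$, and let $\nabla_N,\Delta_N$ be the discrete gradient and Laplacian of mesh $1/N$. With $w(z)=(1+|z|^2)^{-d}$, set

$$\|f\|^2=\langle wf,(1-\Delta_N)^{-1}(wf)\rangle .$$

In particular $|\langle f,G\rangle|\le C(G)\|f\|$ for $G\in C^1_c(\mathbb R^d)$. Let $\mathcal B_\ell f(x)$ be the average of $f$ over $x+\{0,\dots,\ell-1\}^d$. Finally, define

$$g_N=\begin{cases}N^{-1},&d=1,\\ N^{-2}\log N,&d=2,\\ N^{-2},&d\ge3,\end{cases}\qquad
\varepsilon_N=\begin{cases}N^{-1},&d=1,\\ N^{-2}\log N,&d\ge2,\text{ gradient rates},\\ N^{-(d+2)/(d+1)},&d\ge2,\text{ other rates}.\end{cases}$$

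*The hydrodynamic behavior.*

THEOREM 2.1. *Take any $N\ge2$, any initial distribution and any $u_0$, and let $\mathcal E_N=\mathbb E\|h_0-[u_0]\|^2+\varepsilon_N$. Then*

$$\sup_{t\le T}\mathbb E\|h_t-[u_t]\|^2\le C\mathcal E_N. \tag{2.2}$$

*Moreover, for each sign with $a_\pm>0$ and all $1\le\ell\le N$,*

$$\mathbb E\int_0^T\big\langle w^2,\{\mathcal B_\ell(\eta^\pm_t-[\rho^\pm_t])\}^2\big\rangle\,dt\le C(\mathcal E_N+\ell^{-d}). \tag{2.3}$$

PROPOSITION 2.2. *There are a configuration $h_0$ and a profile $u_0$ with $\|h_0-[u_0]\|^2\le CN^{-2}$ such that $\mathbb E\|h_T-[u_T]\|^2\ge cg_N$ for large $N$.*

Thus $\varepsilon_N$ is optimal for all rates if $d=1$. For gradient rates it is optimal if $d=2$, and optimal up to a factor $\log N$ if $d\ge3$. For nongradient rates in $d\ge2$, which include $c_+=c_-=c_0=1$, we do not know the best exponent.

We write $f^N\to f$ if $\langle f^N,G\rangle\to\int fG$ in probability for all $G\in C_c(\mathbb R^d)$.

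COROLLARY 2.3. *Assume only that $h_0\to u_0$.*

(i) *For every $t>0$, $h_t\to u_t$, and $\eta_t^\pm\to\rho_t^\pm$ for each sign with $a_\pm>0$.*

(ii) *Suppose that $d=1$ and that the solid sites are initially those with $x\le0$. Let $Nb^N_t$ be the rightmost solid site. Then $b^N_t$ converges in probability to the unique $B_t\in\mathbb R$ such that $u_t\le0$ a.e. to its left and $u_t\ge1$ a.e. to its right. Moreover $\eta^\pm_t\to\rho_t^\pm$, also if $a_-=0$.*

Part (ii) contains Theorem 2.1 of [10].

*The fluctuations.* Consider the setting of Corollary 2.3(ii) with $a_\pm>0$. This covers the case $a_-=0$ of [10], because $a_-$ plays no role in the absence of cold particles. Identify lattice functions with functions constant on cells, and put

$$R_\pm(y)=\int_{-\infty}^{y}\rho_0^\pm(\pm z)\,dz,\qquad R^N_\pm(y)=\int_{-\infty}^{y}\eta_0^\pm(\pm z)\,dz,\qquad Y^N_\pm=\sqrt N(R^N_\pm-R_\pm).$$

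Our only assumption concerns the initial fluctuations.

(F) The pair $(Y^N_+,Y^N_-)$ converges in law, locally uniformly, to a pair $(Y_+,Y_-)$, and the variables $\sup_{y>0}|Y^N_\pm(y)|/(y^{1/4}+y)$ are tight.

For every measurable profile, (F) holds with Gaussian $Y_\pm$ if the occupation variables are independent with means $[\rho_0^++\rho_0^-]$. It holds with $Y_\pm=0$ if $|R^N_\pm-R_\pm|\le C/N$.

Let $\omega^\pm$ be auxiliary Brownian motions with variances $2a_\pm t$, and denote their probability and expectation by $\mathbf P,\mathbf E$. For a continuous path $b$, let

$$M^\pm_{s,t}[b]=\max_{s\le r\le t}(\pm b_r+\omega^\pm_{r-s}),$$

and let $\tau^\pm_t[b]$ be the maximizing time when $s=0$. Define a measure on $[0,t]$ by

$$\nu_t[b](ds)=\sum_\pm\mathbf E\big[R'_\pm(M^\pm_{0,t}[b]);\ \tau^\pm_t[b]\in ds\big]. \tag{2.4}$$

Let $\pi^\pm_{s,t}$ be the density of $M^\pm_{s,t}[B]$, and let $\chi_\pm(s,y)^2=2a_\pm\rho^\pm_s(\pm y)(1-\rho^\pm_s(\pm y))$. Let $W_\pm$ be space-time white noises, independent of each other and of $(Y_+,Y_-)$. Set

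$$\gamma^\pm_t=\mathbf E\,Y_\pm(M^\pm_{0,t}[B])+\int_0^t\!\!\int\pi^\pm_{s,t}(y)\chi_\pm(s,y)\,W_\pm(ds\,dy). \tag{2.5}$$

The proof will show that these objects are well defined.

THEOREM 2.4. *Under* (F), *the process $\sqrt N(b^N-B)$ converges in law, uniformly on $[0,T]$, to the unique continuous solution of*

$$\beta_t+\int_0^t\beta_s\,\nu_t[B](ds)=\gamma^-_t-\gamma^+_t,\qquad\beta_0=0. \tag{2.6}$$

*In particular, the limit is Gaussian whenever $(Y_+,Y_-)$ is.*

**3. The conditioned model.** To prove Theorem 2.1 we may take $N$ large and the initial configuration deterministic.

We also suppress all bonds not contained in a finite cube $\Lambda$, so that the process is a finite Markov chain. Each generator computation below then acquires an error bounded by $CN^2\sum w(x/N)$, the sum being over the sites not interior to $\Lambda$. We omit these errors. They vanish as $\Lambda\uparrow\mathbb Z^d$ with $N$ fixed, and (2.2), (2.3) pass to that limit by the graphical construction.

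Let $\partial\sigma$ be the set of sites with a neighbor in the other phase, and put

$$J=N^2\langle w,\eta\mathbf 1_{\partial\sigma}\rangle .$$

Let $(\mathcal F_t)$ be the filtration of the graphical construction.

LEMMA 3.1. *For every bounded stopping time $\tau$, $\mathbb E[\int_\tau^{\tau+T}J_s\,ds\mid\mathcal F_\tau]\le C$.*

PROOF. Let $\Psi=\langle w,\eta\rangle$, a bounded function. Summation by parts gives

$$N^2\mathcal G_0\Psi=\langle\Delta_\sigma w,\eta\rangle,\qquad|\Delta_\sigma w|\le Cw(1+N\mathbf 1_{\partial\sigma}), \tag{3.1}$$

where $\Delta_\sigma$ is $a_{\sigma(x)}\Delta_N$ with the bonds between different phases removed. Every particle in $\partial\sigma$ disappears at rate at least $cN^2$. Hence $N^2\mathcal G\Psi\le C+CJ/N-cJ$, and Dynkin's formula concludes the proof. □

*The observations.* Let $\bar c=\max\{c_+,c_-,c_0\}$. Generate the reactions by Poisson clocks of rate $\bar cN^2$ on the bonds, with uniform marks, independent of the exchanges. When the clock of a bond $\{x,y\}$ joining different phases rings, perform three steps:

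1. reveal $\eta(x)$;
2. reveal $\eta(y)$;
3. use the mark to carry out the available reaction, if any, with probability equal to its rate divided by $\bar c$.

Let $\mathcal H_t$ be generated by the rings, marks and revealed values up to time $t$. A tilde denotes conditional expectation given the information revealed so far.

The phases $\sigma_t$ are $\mathcal H_t$-measurable, and $A$ is affine on $[-1,0]$ and on $[1,2]$. Therefore

$$\mathbb E[A(h_t(x))\mid\mathcal H_t]=A(\tilde h_t(x)). \tag{3.2}$$

Every transition moves one unit of enthalpy across a bond. Write the mean current from $x$ to $y$ as $A(h(x))-A(h(y))+F(x,y)$. Then $F$ is antisymmetric, vanishes for gradient rates, and in general satisfies

$$|F(x,y)|\le C\mathbf 1\{\sigma(x)\ne\sigma(y)\}(\eta(x)+\eta(y)).$$

Projecting Dynkin's martingale on $(\mathcal H_t)$ and using (3.2), we find that

$$\tilde h_t(x)-\int_0^t\Big\{\Delta_NA(\tilde h_s)(x)-N^2\sum_{y\sim x}\tilde F_s(x,y)\Big\}ds \tag{3.3}$$

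is an $(\mathcal H_t)$-martingale. Its paths have finite variation.

A law on $\{0,1\}^\Lambda$ is *strongly Rayleigh* if its generating polynomial does not vanish when all variables have positive imaginary part. We use three results of [3]. The property is preserved by conditioning on a coordinate. It is preserved by symmetric exclusion dynamics with arbitrary rates. It implies that distinct coordinates have nonpositive covariance.

LEMMA 3.2. *At all times, and after each of the three steps, the conditional covariances satisfy*

$$\widetilde{\rm Cov}(\eta(x),\eta(z))\le0\quad(z\ne x),\qquad\sum_z|\widetilde{\rm Cov}(\eta(x),\eta(z))|\le2\tilde\eta(x).$$

PROOF. The conditional law of $\eta$ starts as a point mass, which is strongly Rayleigh. Between rings it evolves by a symmetric exclusion semigroup, because the clocks are independent of the exchanges. Steps 1 and 2 condition on a coordinate. Step 3 changes only coordinates which are already deterministic. So the law remains strongly Rayleigh, which gives the first claim.

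The number of particles in $\Lambda$ is known, so $\sum_z\widetilde{\rm Cov}(\eta(x),\eta(z))=0$. The sum of the absolute values is therefore twice the conditional variance of $\eta(x)$. □

The next lemma uses the fact that revealing one site moves a bounded amount of conditional mass. This is a first-moment form of the stochastic covering property of [12].

LEMMA 3.3. *For $t\le T$,*

$$\mathbb E\|h_t-\tilde h_t\|^2\le Cg_N,\qquad\mathbb E\sum_{s\le T}\|\tilde h_s-\tilde h_{s-}\|^2\le Cg_N.$$

PROOF. Let $\lambda_N(\xi)=2N^2\sum_i(1-\cos(\xi_i/N))$. The entries of the matrix $(1-\Delta_N)^{-1}$ are bounded by

$$(2\pi N)^{-d}\int_{[-\pi N,\pi N]^d}\frac{d\xi}{1+\lambda_N(\xi)}\le Cg_N.$$

With Lemma 3.2, this gives the first estimate. It also gives $\|f\|^2\le Cg_NN^d\langle w,|f|\rangle^2$. Writing $\delta$ for the change in one step, it remains to prove

$$\mathbb E\sum_{\rm steps}\langle w,|\delta\tilde h|\rangle^2\le CN^{-d}.$$

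A reaction changes $\tilde h$ by one unit at two sites. The reactions thus contribute at most $CN^{-d}\mathbb E\int_0^TJ_s\,ds\le CN^{-d}$.

When $\eta(x)$ is revealed, either it was already known and nothing changes, or

$$\delta\tilde\eta(z)=\frac{\widetilde{\rm Cov}(\eta(z),\eta(x))}{\widetilde{\rm Var}\,\eta(x)}\,(\eta(x)-\tilde\eta(x)).$$

All the changes at sites $z\ne x$ have the same sign. Hence

$$\langle w,|\delta\tilde h|\rangle\le2N^{-d}w(x/N)|\eta(x)-\tilde\eta(x)|+|\delta\tilde\Psi|.$$

The conditional mean of $(\eta(x)-\tilde\eta(x))^2$ is at most $\tilde\eta(x)$, so the first term is again controlled by Lemma 3.1.

For the second term, consider $\widetilde{\rm Var}\,\Psi$. It vanishes initially and is unchanged by Step 3. By the law of total variance, its mean decrease in Step 1 or 2 equals the mean of $(\delta\tilde\Psi)^2$. Between rings, its derivative is the conditional mean of the carré du champ of $\Psi$ for $N^2\mathcal G_0$, plus $2\widetilde{\rm Cov}(\Psi,N^2\mathcal G_0\Psi)$. By (3.1) and Lemma 3.2, this is at most $CN^{-d}(1+\tilde J/N)$. Since a variance is nonnegative, $\mathbb E\sum(\delta\tilde\Psi)^2\le CN^{-d}$, the sum being over Steps 1 and 2. □

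**4. Proof of Theorem 2.1, Proposition 2.2 and Corollary 2.3.** We first check that $u$ almost solves the lattice equation.

Fix an even Schwartz function $\varphi\ge0$ of integral $1$, positive on $[-1,1]^d$, whose Fourier transform is supported in the unit ball. By Poisson summation,

$$\sum_x\varphi(z-x)=1,\qquad\sum_x(z-x)\varphi(z-x)=0. \tag{4.1}$$

Let $\Pi f(x)=N^d\int\varphi(Nz-x)f(z)\,dz$. For bounded $f$ and any lattice function $G$, the first identity gives

$$|\langle\Pi f-[f],wG\rangle|\le CN^{-1}\|f\|_\infty\langle1,|\nabla_N(wG)|\rangle.$$

By duality,

$$\|\Pi f-[f]\|\le CN^{-1}\|f\|_\infty. \tag{4.2}$$

Put $v=\Pi u$, $\Theta=\Pi A(u)$ and $\Gamma=\Pi(uA(u))-v\Theta$. Since $A$ is nondecreasing, $\Gamma\ge0$.

LEMMA 4.1. *We have $\partial_tv=\Delta_N\Theta+(1-\Delta_N)\Xi$, where*

$$\int_0^T\{\langle w,|\Xi_t|\rangle+\langle w^2,\Gamma_t\rangle\}\,dt\le CN^{-2}\log N.$$

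PROOF. The difference between the two sides of (2.1) is a positive measure. Testing against $w$ shows that the integral of $w$ with respect to it, over $[0,T]\times\mathbb R^d$, is at most $C$. By Duhamel's formula, for a.e. $t\le T$, $A(u_t)$ is a sum of at most two terms of the form

$$\int_{[0,t)\times\mathbb R^d}\mathsf g_{t-s}(\cdot-z)\,\mu(ds\,dz),\qquad\int w\,d|\mu|\le C, \tag{4.3}$$

where $\mathsf g$ is a heat kernel with positive diffusivity.

The equation for $v$ holds with $\Xi$ the restriction to the lattice of $\mathcal TA(u)$, where $\mathcal T$ has symbol

$$m(\xi)=\hat\varphi(\xi/N)\frac{\lambda_N(\xi)-|\xi|^2}{1+\lambda_N(\xi)}.$$

This symbol is supported in $|\xi|\le N$, and $|\partial^\alpha m|\le C_\alpha N^{-2}(1+|\xi|)^{2-|\alpha|}$. A dyadic decomposition and integration by parts give, for $s\le T$ and every $n$,

$$|\mathcal T\mathsf g_s(z)|\le C_nN^{-2}\sum_{1\le2^j\le CN}4^je^{-cs4^j}\,2^{jd}(1+2^j|z|)^{-n}.$$

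Therefore $\int_0^T\langle w,|\mathcal T\mathsf g_s(\cdot-z)|\rangle\,ds\le Cw(z)N^{-2}\log N$. With (4.3), this proves the bound on $\Xi$.

Next, $\langle w^2,\Gamma\rangle=\int u\,\mathcal U(A(u))\,dz$, where

$$\mathcal Uf(z)=\sum_x\varphi(Nz-x)\,w(x/N)^2\{f(z)-\Pi f(x)\}.$$

Clearly $\int|\mathcal Uf|\le C\int w|f|$. Taylor's formula, the evenness of $\varphi$ and (4.1) also give

$$\int|\mathcal Uf|\le CN^{-2}\int w(|\nabla f|+|\nabla^2f|).$$

Hence $\int|\mathcal U\mathsf g_s(\cdot-z)|\le Cw(z)\min\{1,(N^2s)^{-1}\}$. Integrate in $s$ and use (4.3) again. □

PROOF OF THEOREM 2.1. Put

$$\psi=\tilde h-v,\qquad\vartheta=A(\tilde h)-\Theta,\qquad V=(1-\Delta_N)^{-1}(w\psi),\qquad V^*=|V|+|\nabla_NV|,$$

where $|\nabla_NV|(x)$ involves all bonds at $x$. Then $\langle V^*,V^*\rangle\le C\|\psi\|^2$ and $|\Delta_NV|\le C$.

Write $V=e^{s\Delta_N}V-\int_0^se^{r\Delta_N}\Delta_NV\,dr$. The usual heat kernel bounds give $V^*\le C(s^{-d/4}\|\psi\|+s^{1/2})$ for bounded $s$. Optimizing,

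$$V^*\le C\|\psi\|^{2/(d+2)}\le C. \tag{4.4}$$

The discrete product rule gives

$$|\Delta_N(wV)+w^2\psi|\le CwV^*. \tag{4.5}$$

In particular $|(1-\Delta_N)(wV)|\le Cw$.

Define

$$D(x)=N^d\int\varphi(Nz-x)\{A(\tilde h(x))-A(u(z))\}^2dz.$$

By Jensen's inequality, $\vartheta^2\le D$. Since $A$ is nondecreasing and Lipschitz,

$$(\psi\vartheta+\Gamma)(x)=N^d\int\varphi(Nz-x)\{\tilde h(x)-u(z)\}\{A(\tilde h(x))-A(u(z))\}\,dz\ge cD(x). \tag{4.6}$$

By (3.3) and Lemma 4.1, the drift of $\psi$ is

$$\Delta_N\vartheta-(1-\Delta_N)\Xi-N^2\sum_y\tilde F(\cdot,y).$$

Pair it with $wV$ and sum by parts. By (4.4)–(4.6) and Young's inequality, the result is at most

$$-c\langle w^2,D\rangle+C\|\psi\|^2+\langle w^2,\Gamma\rangle+C\langle w,|\Xi|\rangle+CN^{-1}\|\psi\|^{2/(d+2)}\tilde J.$$

The last term is absent for gradient rates.

Let $X$ be the supremum of $\mathbb E\|\psi_\tau\|^2$ over $(\mathcal H_t)$-stopping times $\tau\le T$. Apply Itô's formula to $e^{-C't}\|\psi_t\|^2$ with $C'$ large. Lemmas 3.3 and 4.1 yield

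$$X+\mathbb E\int_0^T\langle w^2,D_t\rangle\,dt\le C\{\|\psi_0\|^2+g_N+N^{-2}\log N+I\}, \tag{4.7}$$

where $I=0$ for gradient rates, and otherwise

$$I=N^{-1}\mathbb E\int_0^T\|\psi_t\|^{2/(d+2)}J_t\,dt.$$

The probability that $\|\psi\|$ exceeds $r$ before time $T$ is at most $X/r^2$. Lemma 3.1, applied at the first time this happens, gives

$$\mathbb E\int_0^T\mathbf 1\{\|\psi_t\|>r\}J_t\,dt\le C\min\{1,X/r^2\}.$$

Integrating against $d(r^{2/(d+2)})$, we get $I\le CN^{-1}X^{1/(d+2)}$. By Young's inequality, this term can be absorbed in the left side of (4.7) at the cost $CN^{-(d+2)/(d+1)}$. In view of (4.2), the left side of (4.7) is therefore at most $C\mathcal E_N$.

Estimate (2.2) now follows from Lemma 3.3 and (4.2).

For (2.3), note that $a_\pm\tilde\eta^\pm$ and $a_\pm\rho^\pm$ are the positive and negative parts of $A(\tilde h)$ and $A(u)$. Since $\varphi\ge c$ on $[-1,1]^d$, we have $(\tilde\eta^\pm-[\rho^\pm])^2\le CD$. By Lemma 3.2, the conditional variance of $\mathcal B_\ell\eta^\pm(x)$ is at most $\ell^{-d}$. These two bounds give (2.3). □

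The next two proofs use Parseval's identity in the form

$$\|f\|^2=(2\pi)^{-d}\int_{[-\pi N,\pi N]^d}\frac{|\langle f,G_\xi\rangle|^2}{1+\lambda_N(\xi)}\,d\xi,\qquad G_\xi(z)=w(z)e^{i\xi\cdot z}. \tag{4.8}$$

PROOF OF PROPOSITION 2.2. Let all sites be liquid, let $\eta_0$ be a checkerboard, and take $u\equiv3/2$. Summation by parts gives $\|h_0-3/2\|\le C/N$.

The process is the symmetric simple exclusion process. For neighbors $x,y$, the variables $\eta_t(x),\eta_t(y)$ are negatively correlated and their means add up to $1$. They therefore differ with probability at least $1/2$. The bracket of the martingale $\langle\eta_t,e^{(T-t)a_+\Delta_N}G_\xi\rangle$ then shows that

$${\rm Var}\langle\eta_T,G_\xi\rangle\ge\tfrac14N^{-d}\big\langle1,|G_\xi|^2-|e^{Ta_+\Delta_N}G_\xi|^2\big\rangle.$$

The Fourier transform of $G_\xi$ is a translate of that of $w$, so the right side is at least $cN^{-d}$ for $C\le|\xi|\le N$. Insert this in (4.8). □

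PROOF OF COROLLARY 2.3. For $f=h_0-[u_0]$, the frequencies $|\xi|>n$ contribute at most $Cn^{-2}$ to (4.8). The mean contribution of the others vanishes as $N\to\infty$, by dominated convergence. So $\mathcal E_N\to0$ and $h_t\to u_t$.

Let $G\ge0$ be smooth with compact support. Reactions only remove particles. The computation (3.1) for $G$ and Lemma 3.1 therefore give

$$\langle\eta^\pm_t,G\rangle\le\langle\eta^\pm_s,G\rangle+C(G)(t-s)+o(1),\qquad s\le t,$$

where the error vanishes in $L^1$, uniformly for bounded $s,t$. Up to $C(G)\delta+o(1)$, the variable $\langle\eta^\pm_t,G\rangle$ thus lies between its time averages over $[t,t+\delta]$ and $[t-\delta,t]$. These averages converge by (2.3). Let $\delta\downarrow0$ and use the continuity of $t\mapsto A(u_t)$ to obtain (i).

In (ii), the dynamics preserves the single interface. If $\mathbb P[b^N_t\ge y]\not\to0$, then $u_t\le0$ a.e. on $(-\infty,y)$. If $\mathbb P[b_t^N\le y']\not\to0$, then $u_t\ge1$ a.e. on $(y',\infty)$. These cannot both hold with $y'<y$, so $b^N_t$ converges in probability to a constant $B_t\in[-\infty,\infty]$.

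Testing (1.1) against a bump of integral $1$ and width $n$ shows that the corresponding average of $u_t-u_0$ is $O(t/n^2)$. Hence $B_t$ is finite. The last assertion follows from $\eta_t^-=-h_t\mathbf 1_{(-\infty,b^N_t]}$. □

**5. Proof of Theorem 2.4.** Statements about one phase are written for the liquid, and the sign $+$ is dropped from $a,\omega,M,\tau,R,Y,\pi,\chi,W$. The solid is treated by reflecting space. Let $S_t$ be the semigroup of $\omega$, let $\mathsf g_t$ be its kernel, and let $\Phi_t(y)=\mathbf P[\omega_t\le y]$. Constants may now also depend on the Hölder constants and exponents of the paths involved.

We shall use the bound

$$\mathbf P\big[\omega_{4^j\delta}\ge-L2^j\sqrt\delta\ \text{ for }0\le j\le n\big]\le C(L)e^{-c(L)n}. \tag{5.1}$$

To see it, sum the negative parts of $L+2^{-j}\delta^{-1/2}\omega_{4^j\delta}$. The sum has mean at least $cn$, and is a $C\sqrt n$-Lipschitz function of the normalized increments. Gaussian concentration bounds the probability that it vanishes.

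*The Volterra equation.* Put $\mathcal K^\pm_t[b]=\mathbf ER_\pm(M^\pm_{0,t}[b])$ and $\mathcal K=\mathcal K^+-\mathcal K^-$.

LEMMA 5.1. *Consider the paths with $b_0=0$ and $|b_t-b_s|\le L|t-s|^{1/2}$. For these paths, $\tau_t$ is a.s. unique and $M_{s,t}$ has a density when $s<t$. The measures $\nu_t[b]$, $t>0$, have no atoms, have mass at most $2$, and are weakly continuous in $(t,b)$. For some $q=q(L)<1$,*

$$\nu_t([qt,t])\le\tfrac14,\qquad\nu_{t'}\le\nu_t\ \text{ on }[0,t]\quad(t\le t'). \tag{5.2}$$

*For two such paths,*

$$\mathcal K_t[b']-\mathcal K_t[b]=\int_0^1d\lambda\int(b'-b)\,d\nu_t[b+\lambda(b'-b)]. \tag{5.3}$$

PROOF. The difference between the maxima over two disjoint closed intervals contains an independent Gaussian increment. This gives uniqueness.

Let $\delta=4^{-2n}t$. If $\tau_t\le\delta$ and $\max_{[0,\delta]}|\omega|\le2^n\sqrt\delta$, then $\omega_{4^j\delta}\le(2L+1)2^j\sqrt\delta$ for $n\le j\le2n$. By (5.1), $\mathbf P[\tau_t\le\delta]\le Ce^{-cn}$. Time reversal gives the same bound for $\mathbf P[\tau_t\ge t-\delta]$. This proves the first part of (5.2). It also excludes atoms, since $\tau_t=s$ implies $\tau_s=s$.

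The second part of (5.2) holds because $(\tau_{t'},M_{0,t'})=(\tau_t,M_{0,t})$ on $\{\tau_{t'}\le t\}$.

On $\{\tau_t>\delta\}$, the maximum is the sum of $\omega_\delta$ and a variable independent of it. Hence

$$\mathbf P[M_{0,t}\in E]\le Ce^{-cn}+C|E|/\sqrt\delta.$$

So the laws of $M_{0,t}$ are absolutely continuous, uniformly in $b$ and in $t$ bounded away from $0$. The same argument applies to $M_{s,t}$.

Along a convergent sequence of pairs $(t,b)$, the maximum and its location converge a.s. Weak continuity follows on applying Lusin's theorem to $R'$.

Finally, $M_{0,t}[b+\lambda(b'-b)]$ is Lipschitz in $\lambda$. For each $\lambda$, almost surely, its derivative is $b'-b$ evaluated at the maximizer, and $R$ is differentiable at the maximum. The chain rule and Fubini's theorem give (5.3). □

The mass of $\nu_t$ may exceed $1$, and need not vanish as $t\downarrow0$. Monotonicity takes the place of smallness, as in the classical theory of positive nonincreasing kernels [9].

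LEMMA 5.2. *Let $\nu_t$ be a weakly continuous family of atomless measures on $[0,t]$, of mass at most $2$, satisfying* (5.2). *Let $\gamma$ be continuous with $\gamma_t=O(t^{1/8})$. Then the equation $\beta_t+\int\beta\,d\nu_t=\gamma_t$ has a unique continuous solution with $\beta_0=0$, and*

$$|\beta_t|\le4\sum_{k\ge0}\sup_{s\le q^kt}|\gamma_s|.$$

PROOF. Let $s=qt$. The operator $\mathcal Vx(r)=x_r+\int_{(s,r]}x\,d\nu_r$ is invertible on $C[s,t]$, and its inverse has norm at most $4/3$.

We claim that $x\ge0$ if $f=\mathcal Vx$ is nonnegative and nondecreasing. By approximation we may assume $f>0$. Suppose that $r$ is the first zero of $x$, and let $r'$ maximize $x$ on $[s,r]$. From $f_{r'}\le f_r$ and (5.2) we get

$$0<x_{r'}\le\int_{(r',r]}x\,d\nu_r\le x_{r'}/4,$$

a contradiction.

If $\beta$ is a solution, with positive and negative parts $\beta^\pm$, then

$$\mathcal V\beta=(\gamma-\gamma_s)+f^+-f^-,\qquad f^\pm_r=\beta_s^\pm+\int_{[0,s]}\beta^\pm\,d(\nu_s-\nu_r).$$

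The claim applies to $f^\pm$. Hence

$$\mathcal V|\beta|\le f^++f^-+2\sup_{[s,t]}|\gamma-\gamma_s|.$$

For $m_t=|\beta_t|+\int|\beta|\,d\nu_t$, this gives $m_t\le m_{qt}+4\sup_{[0,t]}|\gamma|$. Since $m_{0+}=0$, iteration proves the estimate, and thus uniqueness.

If $\gamma$ vanishes near $0$, a solution is obtained by inverting $\mathcal V$ on successive intervals. The general case follows from the estimate, on approximating $\gamma$ by $\gamma_{t\vee\epsilon}-\gamma_\epsilon$. □

*The heat equation with a prescribed boundary.* Fix a continuous path $b$. We say that $(P,K)$ is a *solution with forcing $Z$* if $K$ is continuous and of bounded variation, each $P_t$ is Lipschitz and equals $K_t$ on $(-\infty,b_t]$, and

$$P_t(y)=S_tP_0(y)+\int_0^t\Phi_{t-r}(b_r-y)\,dK_r+Z_t(y). \tag{5.4}$$

Here $K_t$ represents the absorbed mass, and $P_t(y)-K_t$ the surviving mass to the left of $y$. Equation (5.4) can be restarted at time $s$, with forcing $Z_{s,t}=Z_t-S_{t-s}Z_s$.

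Define

$$\mathcal N_{s,t}f(y)=\mathbf Ef\big(\max\{y+\omega_{t-s},M_{s,t}[b]\}\big).$$

Then $\mathcal N_{r,t}\mathcal N_{s,r}=\mathcal N_{s,t}$, and $\mathcal N_{s,t}f(y)=\mathbf Ef(M_{s,t}[b])$ for $y\le b_t$.

If $f$ is Lipschitz and constant on $(-\infty,b_s]$, then $\mathcal N_{s,t}f$ is a solution without forcing, started from $f$ at time $s$. By superposition it suffices to check (5.4) for $f=\mathbf 1_{[z,\infty)}$ with $z>b_s$. In this case $\mathcal N_{s,t}f(y)$ is the probability that the path $z-\omega_{r-s}$ either meets $b$ by time $t$ or ends to the left of $y$. Equation (5.4) is then the strong Markov property at the meeting time.

Call $b$ *regular* if $b_0=0$ and, for some $L$ and $\alpha>0$,

$$\int_s^t|db|\le L(t-s)^{1/2}\Big(\frac{t-s}{t}\Big)^\alpha,\qquad0\le s<t\le T. \tag{5.5}$$

Let $\|Z\|_*=\sup_{0<t\le T,\,y}t^{-1/8}(1+|y|)^{-1}|Z_t(y)|$.

LEMMA 5.3. *If $b$ is regular and $(P,K)$ is a solution with $P_0=0$, then $|K_t|\le Ct^{1/8}\|Z\|_*$.*

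PROOF. Assume $\|Z\|_*=1$. Fix $q<1$, to be chosen, and put $t_k=q^kt$. For $s=t_{k+1}\le r\le t_k$, let

$$E^k_r=P_r-\mathcal N_{s,r}P_s,\qquad\kappa_r=E^k_r(b_r).$$

Then $\kappa_s=0$ and

$$E^k_r(y)=\int_s^r\Phi_{r-r'}(b_{r'}-y)\,d\kappa_{r'}+Z_{s,r}(y). \tag{5.6}$$

Compare the integrand with $\Phi_{r-r'}(b_r-y)$, which is monotone in $r'$. The difference vanishes as $r'\uparrow r$. By (5.5), its total variation is at most

$$C\int_s^r\frac{|db_{r'}|}{(r-r')^{1/2}}+C\int_s^r\frac{|b_r-b_{r'}|}{(r-r')^{3/2}}\,dr'\le C(1-q)^\alpha.$$

For $y=b_r$ the monotone function equals $1/2$. Integration by parts in (5.6) gives

$$|\kappa_r|/2\le C(1-q)^\alpha\sup|\kappa|+Ct_k^{1/8}.$$

Choosing $q$ close to $1$, we get $\sup|\kappa|\le Ct_k^{1/8}$. The same integration by parts for general $y$ gives $|E^k_r(y)|\le Ct_k^{1/8}(1+|y|)$.

By the composition rule for $\mathcal N$,

$$K_t=\sum_{k<n}\mathbf EE^k_{t_k}(M_{t_k,t})+\mathbf EP_{t_n}(M_{t_n,t}).$$

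The sum is at most $Ct^{1/8}$ in absolute value. The last term vanishes as $n\to\infty$, by (5.4). □

The next proposition collects the microscopic input. It is proved in Section 6.

PROPOSITION 5.4. *For each $N$ there are random solutions $(\bar P^\pm,\bar K^\pm)$ with initial values $R^N_\pm$, boundaries $\pm\bar b$ and forcings $\bar Z^\pm$, where $\bar b=\bar K^--\bar K^+$, with the following properties.*

(i) *$\sqrt N\sup_{t\le T}|b^N_t-\bar b_t|\to0$ in probability.*

(ii) *With probability tending to one, $\bar b$ satisfies* (5.5), *with a fixed $\alpha$ and a tight sequence of constants $L$.*

(iii) *Jointly with the convergence in* (F), *the fields $\sqrt N\bar Z^\pm$ converge in law, for the norm $\|\cdot\|_*$, to*

$$\zeta_t(y)=\int_0^t\!\!\int\mathsf g_{t-r}(y-z)\chi(r,z)\,W(dr\,dz)$$

*and its analogue for the solid.*

PROOF OF THEOREM 2.4. By Corollary 2.3 and (i), (ii), $\bar b\to B$ uniformly in probability, and $B$ is regular. Passing to subsequences and using Skorokhod's representation, we may assume that all the convergences hold almost surely. We may also assume that the tight constants in (F) and (ii) are a.s. bounded. Constants below may depend on these bounds.

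Let $O=\{(t,y):0<t<T,\ y>B_t\}$. For $f\in L^2(O)$, put $Z^f_t=\int_0^tS_{t-r}f_r\,dr$. By the Schwarz inequality, $\|Z^f\|_*\le C\|f\|_{L^2}$.

If $f\in C_c^\infty(O)$, then $P^f_t=\int_0^t\mathcal N_{r,t}f_r\,dr$ is a solution with forcing $Z^f$. This holds for the boundary $B$, and also for $\bar b$ when $N$ is large. Lemma 5.3 for $B$ gives

$$\Big|\int_0^t\!\!\int\pi_{r,t}(y)f_r(y)\,dy\,dr\Big|\le Ct^{1/8}\|Z^f\|_*. \tag{5.7}$$

Hence $\pi_{\cdot,t}$ is square integrable, and (5.7) extends to all $f\in L^2(O)$.

Expand $W$ in an orthonormal basis $(e_i)$ of $L^2(O)$. Since $\chi$ vanishes outside $O$, the Itô–Nisio theorem gives $\zeta=\sum_iW(e_i)Z^{\chi e_i}$, a.s. in the norm $\|\cdot\|_*$. By (5.7), the corresponding series for the Wiener integral in (2.5) converges uniformly in $t$. Thus, almost surely, we can choose $f\in C_c^\infty(O)$ with $Z^f$ arbitrarily close to $\zeta$. The integral in (5.7) is then uniformly close to that Wiener integral.

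Put $\gamma^{\pm,N}=\sqrt N(\bar K^\pm-\mathcal K^\pm[\bar b])$. Apply Lemma 5.3, with boundary $\bar b$, to $\sqrt N(\bar P_t-\mathcal N_{0,t}R^N)-P^f_t$. We obtain

$$\Big|\gamma^{+,N}_t-\mathbf EY^N(M_{0,t}[\bar b])-\int_0^t\mathbf Ef_r(M_{r,t}[\bar b])\,dr\Big|\le Ct^{1/8}\|\sqrt N\bar Z^+-Z^f\|_*.$$

Taking $f=0$ and using (F), we get $|\gamma_t^{+,N}|\le Ct^{1/8}$. Letting $N\to\infty$ and then $Z^f\to\zeta$, we get $\gamma^{+,N}\to\gamma^+$ uniformly. The same holds for the solid.

By definition,

$$\bar b+\mathcal K[\bar b]=N^{-1/2}(\gamma^{-,N}-\gamma^{+,N}).$$

In the limit, $B+\mathcal K[B]=0$. By (5.3), the process $\beta^N=\sqrt N(\bar b-B)$ therefore solves

$$\beta^N_t+\int\beta^Nd\nu^N_t=\gamma^{-,N}_t-\gamma^{+,N}_t,\qquad\nu^N_t=\int_0^1\nu_t[B+\lambda(\bar b-B)]\,d\lambda.$$

Let $\beta$ be the solution of (2.6) given by Lemma 5.2. The difference $\beta^N-\beta$ solves the equation with kernel $\nu^N$ and right side

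$$(\gamma_t^{-,N}-\gamma_t^-)-(\gamma_t^{+,N}-\gamma_t^+)+\int\beta\,d(\nu_t[B]-\nu^N_t).$$

This expression is bounded by $Ct^{1/8}$, and it vanishes uniformly by Lemma 5.1. By Lemma 5.2 and dominated convergence, $\beta^N\to\beta$ uniformly. Property (i) concludes the proof. □

**6. Estimates at the interface.** We prove Proposition 5.4. Write $b=b^N$. Let $NK^\pm_t$ be the numbers of hot and cold particles destroyed by time $t$, so that $b=K^--K^+$. On the liquid side, put $K=K^+$ and

$$P_t(y)=K_t+\int_{-\infty}^y\eta^+_t(z)\,dz,\qquad H_t=aN\int_0^t\eta_s(Nb_s+1)\,ds.$$

LEMMA 6.1. *There is a constant $L$ such that, with probability tending to one, for all $0\le s\le t\le T$,*

$$|b_t-b_s|+(K_t-K_s)+(H_t-H_s)\le L(t-s+N^{-7/4})^{1/2}. \tag{6.1}$$

PROOF. Take $s<t$ to be multiples of $N^{-7/4}$, and condition on $\mathcal F_s$. Put $\delta=L_0\sqrt{t-s}$ with $L_0\ge1$, so that $N\delta\ge N^{1/8}$. By a union bound, it suffices to bound the three oscillations on $[s,t]$ by $C\delta$ outside an event of probability $Ce^{-cN\delta}$.

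Let $G(y)=G_0((y-b_s)/\delta)$, with $G_0\ge0$ smooth and compactly supported. There is only one bond on which $F$ can be nonzero, so the drift of $\langle h,G\rangle$ is at most $C/\delta$. Its time integral is at most $\delta/8$ if $L_0$ is large. The martingale part has jumps at most $C/(N^2\delta)$ and bracket at most $C\delta/N$. By Freedman's inequality, it stays below $\delta/8$ in absolute value outside an event of the required probability.

Take $G_0$ of integral $1$, supported in $(0,1)$ or in $(-1,0)$. If the interface crosses the support of $G$, then $\langle h,G\rangle$ changes by at least $\delta/2$. Hence $|b_r-b_s|\le\delta$ on $[s,t]$.

Next take $G_0=1$ on $[-2,2]$. While $|b_r-b_s|\le\delta$, the process $\langle\eta^+_r,G\rangle+K_r$ changes only through exchanges, and its drift and martingale obey bounds of the same form. Hence

$$K_t-K_s\le\langle\eta_s^+,G\rangle+C\delta\le C\delta.$$

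Finally, the counting process $NK$ has intensity at least a constant times $N\dot H$. So $\exp\{cNH_r-NK_r\}$ is a supermartingale for small $c$, which gives the bound on $H$. □

*The noise.* At lattice points $y$,

$$dP_t(y)=a\Delta_NP_t(y)\,dt+\mathbf 1\{y\le b_{t-}\}\,dK_t-\mathbf 1\{y=b_t\}\,dH_t+dm_t(Ny). \tag{6.2}$$

Here $m(x)$ is the martingale of the exchanges in the liquid across $\{x,x+1\}$. These martingales are orthogonal, have jumps $\pm1/N$, and satisfy

$$d\langle m(x)\rangle_t=a\mathbf 1\{x>Nb_t\}(\eta_t(x)-\eta_t(x+1))^2dt.$$

Let $\mathsf p_t$ be the kernel of $e^{ta\Delta_N}$, and let $\theta=T/\lceil TN^{3/2}\rceil$. The multiples of $\theta$ are called *grid times*. At grid times, set

$$\zeta^N_t(x/N)=\sqrt N\int_0^t\sum_{x'}\mathsf p_{t-r}(x-x')\,dm_r(x').$$

Extend $\zeta^N$ by linear interpolation in each variable.

LEMMA 6.2. *There is a tight sequence $L_N\ge1$ such that*

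$$|\zeta^N_t(y)-\zeta^N_s(y')|\le L_N(1+|y|+|y'|)^{1/2}(|t-s|^{1/5}+|y-y'|^{2/5}). \tag{6.3}$$

*Moreover, Proposition* 5.4(iii) *holds with $\zeta^N$ in place of $\sqrt N\bar Z$.*

PROOF. Consider an increment of $\zeta^N$ between two grid points. By the usual $\ell^2$ bounds for $\mathsf p$, it is the terminal value of a martingale with bracket at most $C(|t-s|^{1/2}+|y-y'|)$ and jumps at most $CN^{-1/2}$. Burkholder's inequality bounds its $L^n$ norm by $C_n(|t-s|^{1/4}+|y-y'|^{1/2})$. This bound survives interpolation.

Kolmogorov's criterion on each strip of unit width, a union bound and $\zeta_0^N=0$ give (6.3). In particular, $\zeta^N$ is tight for $\|\cdot\|_*$.

To identify the brackets, take $G$ smooth with compact support and put

$$Q_j(t)=N^{-1}\sum_xG(t,x/N)\,\eta^+_t(x)\eta^+_t(x+j),\qquad j\ge1.$$

Only $O(j)$ terms are affected by the interface. Hence, for fixed $j$ and with the convention $Q_0=Q_1$,

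$$\mathcal GQ_j=2a(Q_{j+1}-2Q_j+Q_{j-1})+O(1/N).$$

Dynkin's formula, divided by $N^2$, shows that $\int_0^T\mathcal GQ_j\,dt\to0$ in probability. By induction, $\int_0^T(Q_j-Q_1)\,dt\to0$. Consequently

$$\int_0^TQ_1\,dt=\int_0^T\langle G_t,(\mathcal B_\ell\eta_t^+)^2\rangle\,dt+O(1/\ell)+o(1).$$

Let $N\to\infty$ and then $\ell\to\infty$. By (2.3), the right side converges to $\iint G(\rho^+)^2$. So $a(\eta^+(x)-\eta^+(x+1))^2$ converges weakly in space-time to $\chi^2$, in probability.

By the local limit theorem for $\mathsf p$, the brackets of the integrals defining $\zeta^N$ converge to the covariances of $\zeta$. The singularity at $r=t$ is harmless, because the last $\epsilon$ units of time contribute $O(\sqrt\epsilon)$. The martingales of the two phases are orthogonal. The martingale central limit theorem, applied conditionally on the initial configuration, gives the joint convergence and the independence from $(Y_+,Y_-)$. □

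From now on we work on the event that (6.1) holds for both phases. At grid times, define $Z_t$ by (5.4), using the microscopic $P,K,b$.

Solve (6.2) by Duhamel's formula and replace $\mathsf p$ by the Gaussian kernel. The function $P_0$ is $1$-Lipschitz, and $\mathsf p_t\le C/(N\sqrt t)$. The Berry–Esseen bounds in the uniform and $L^1$ norms therefore give

$$|Z_t-N^{-1/2}\zeta^N_t|\le\frac CN+C\int_0^t\min\Big\{1,\frac1{N\sqrt{t-r}}\Big\}\,d(K+H)_r\le CN^{-7/8}. \tag{6.4}$$

For the last inequality, use (6.1): the final $N^{-7/4}$ units of time contribute $CN^{-7/8}$, and each earlier dyadic interval contributes $C/N$.

Since $N^{-1/2}\le C\theta^{1/3}$, estimates (6.3) and (6.4) imply that, for grid times $s<t$,

$$|Z_{s,t}(y)|\le CL_N(1+|y|)(t-s)^{8/15}. \tag{6.5}$$

The next lemma improves the exponent $1/2$ in (6.1). The gain comes from the fact that a particle close to the interface has had to avoid it on every earlier time scale.

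LEMMA 6.3. *There is a constant $\alpha>0$ such that, for grid times $s<t$,*

$$K_t-K_s\le CL_N(t-s)^{1/2}\Big(\frac{t-s}t\Big)^\alpha.$$

PROOF. Put $\delta=t-s$ and $y=b_t+2L\sqrt\delta$. Let $t_j=t-4^j\delta$ for $0\le j\le n$, where $n$ is the largest index with $t_n\ge0$. Define

$$f_0=\mathbf 1_{(b_s,\infty)}\Phi_\delta(y-\cdot),\qquad f_j=\mathbf 1_{(b_{t_j},\infty)}S_{t_{j-1}-t_j}f_{j-1}.$$

We have $b_r\le y$ on $[s,t]$ and $P_t(y)\ge K_t$. So (5.4), restarted at $s$, gives

$$\tfrac12(K_t-K_s)\le\int f_0\,\eta^+_s+|Z_{s,t}(y)|.$$

The integral in (5.4) is nonincreasing in the space variable. Differentiating the restarted equation in that variable and testing against $f_{j-1}$ gives

$$\int f_{j-1}\,\eta^+_{t_{j-1}}\le\int f_j\,\eta^+_{t_j}+\int|Z_{t_j,t_{j-1}}|\,|df_{j-1}|.$$

Since $f_j\le S_{t_0-t_j}f_0$, we have $\int(1+|z|)f_j\,dz\le C\sqrt\delta$. The smoothing by the heat kernel then gives $\int(1+|z|)\,|df_j|\le C2^{-j}$. By (6.5), the error terms add up to at most

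$$CL_N\sum_{j\le n}2^{-j}(4^j\delta)^{8/15}\le CL_N\sqrt\delta\;t^{1/30}.$$

This is not yet small enough, so we use (6.3) and (6.4) directly. They bound $|Z_{t_j,t_{j-1}}(z)|$ by $CL_N(1+|z|)\{N^{-1/2}(4^j\delta)^{1/5}+N^{-7/8}\}$. The error terms therefore add up to at most

$$CL_N\sum_{j\le n}2^{-j}\{N^{-1/2}(4^j\delta)^{1/5}+N^{-7/8}\}\le CL_N\delta^{8/15}.$$

It remains to bound $\int f_n\eta^+_{t_n}\le\int f_n$. By (6.1), $b_{t_j}\ge y-4L2^j\sqrt\delta$. Thus

$$\begin{aligned}\int f_n&=\int_{-\infty}^y\mathbf P\big[z+\omega_{4^j\delta}>b_{t_j},\ 0\le j\le n\big]\,dz\\&\le\mathbf E\big[(\omega_\delta+4L\sqrt\delta)^+;\ \omega_{4^j\delta}\ge-4L2^j\sqrt\delta,\ 0\le j\le n\big].\end{aligned}$$

By (5.1) and the Schwarz inequality, this is at most $C\sqrt\delta\,e^{-cn}$. Since $4^{n+1}\delta>t$, the lemma follows, with some $\alpha\le1/30$. □

PROOF OF PROPOSITION 5.4. Let $\bar K^\pm$, $\bar b$ and $\bar\eta^\pm$ be the linear interpolations of $K^\pm$, $b$ and $\eta^\pm$ between grid times. Put

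$$\bar P_t(y)=\bar K_t+\int_{\bar b_t}^{y\vee\bar b_t}\bar\eta^+_t(z)\,dz,$$

and define $\bar Z$ by (5.4). Property (i) follows from (6.1), because $N\theta\to0$. Property (ii) follows from Lemma 6.3 for the two phases, whose bound is preserved by interpolation up to a constant.

For (iii), we claim that

$$\sup_y|\bar Z_t(y)-N^{-1/2}\zeta^N_t(y)|\le C\sqrt{t\wedge\theta}\,\log N. \tag{6.6}$$

First let $t$ be a grid time, so that $\bar P_t=P_t$. On the $i$th grid interval counted backward from $t$, the measures $dK$ and $d\bar K$ have the same mass. On that interval, both $\Phi_{t-r}(b_r-y)$ and $\Phi_{t-r}(\bar b_r-y)$ are within $C/\sqrt i$ of one constant. By (6.1), the first $i$ intervals carry mass at most $C\sqrt{i\theta}$. A dyadic summation gives $|\bar Z_t-Z_t|\le C\sqrt\theta\log N$. With (6.4), this proves (6.6) at grid times.

Between grid times, each of $\bar P_t$, $S_tP_0$ and

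$$U_t=\int_0^t\Phi_{t-r}(\bar b_r-\cdot)\,d\bar K_r$$

differs from its linear interpolation by at most $C\sqrt{t\wedge\theta}\log N$. For $\bar P$ this follows from the bound on the displacement of the interface. For $S_tP_0$ it follows from the Lipschitz bound on $P_0$. For $U$, note that $U_s$ is $C\log N$-Lipschitz by (6.1), that $U_0=0$, and that $|U_t-S_{t-s}U_s|\le\bar K_t-\bar K_s$. This proves (6.6).

It follows that

$$\|\sqrt N\bar Z-\zeta^N\|_*\le CN^{1/2}\theta^{3/8}\log N\le CN^{-1/16}\log N.$$

Lemma 6.2 now gives (iii). □
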